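\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cz}{Calder\'on--Zygmund\ }

\begin{document}

\title[A short proof of the one-sided bump theorem]{A short proof of the one-sided bump theorem for Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Reznikov and Volberg proved that a one-sided Orlicz bump condition implies the two weight $L^2$ bound for every \cz operator, provided that the bump $\Phi$ admits a certain auxiliary function $\ep$. We give a short elementary proof, which quotes only sparse domination and Doob's inequality. It makes no use of $\ep$, so it applies to every convex $\Phi$ with $\int^\infty dt/\Phi(t)<\infty$; the removal of $\ep$ is due to Y.~Zhou. The idea is to cover a sparse family by blocks of consecutive generations, the height of a block being dictated by the product of the averages of the two weights on its top cube.
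\end{abstract}

\maketitle

\section{Introduction}

Let $u,v$ be locally integrable, almost everywhere positive functions on $\R^d$. Let $T$ be a \cz operator, that is, an $L^2$ bounded operator with a standard kernel. Which conditions on the weights alone guarantee, for every such $T$, that
\begin{equation}\label{question}
\|T(fu)\|_{L^2(v)}\le C\|f\|_{L^2(u)},\qquad f\in C_0^\infty\,?
\end{equation}
Write $u(E)=\int_E u\,dx$ and, for a cube $I$, $u_I=\av{u}{I}=u(I)/|I|$. The joint $A_2$ condition $\sup_I u_Iv_I<\infty$ is too weak for \eqref{question}. One strengthens it by putting an Orlicz norm in place of an average.

\subsection{Bumps and their norms}
By a \emph{bump} we mean a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and
\begin{equation}\label{int}
\int^\infty\frac{dt}{\Phi(t)}<\infty .
\end{equation}
Its norm on a cube $I$ is
\[
\|u\|_{L^\Phi_I}=\inf\{\lambda>0\colon \av{\Phi(u/\lambda)}{I}\le1\}.
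\]
Passing from $\Phi(t)$ to $\Phi(ct)$ multiplies the norm by $c$, so we always assume $\Phi(1)=1$. Then $u_I\le\|u\|_{L^\Phi_I}$ by Jensen's inequality. The \emph{one-sided}, or \emph{separated}, bump condition is the pair of inequalities
\begin{align}
\|u\|_{L^\Phi_I}\,v_I&\le B\quad\text{for all cubes } I,\label{bumpu}\\
u_I\,\|v\|_{L^\Phi_I}&\le B\quad\text{for all cubes } I.\label{bumpv}
\end{align}

\subsection{Earlier work}
Cruz-Uribe and P\'erez \cite{CP} conjectured that \eqref{question} holds when both weights are bumped in the same product. This was proved by Lerner \cite{Le13} and by Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. Cruz-Uribe, Reznikov and Volberg \cite{CRV} asked whether \eqref{bumpu} and \eqref{bumpv} suffice, and confirmed this for logarithmic bumps and some $\log\log$ bumps. Nazarov, Reznikov and Volberg \cite{NRV} then proved, by a Bellman function argument, the theorem that concerns us. It requires, besides \eqref{int}, an auxiliary function $\ep$ with $\int^\infty\ep(t)\,dt/t<\infty$; see Section \ref{main}.

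Other proofs and extensions were given by Lacey \cite{La16}, Treil and Volberg \cite{TV}, Lacey and Spencer \cite{LS}, and Li \cite{Li}. The shortest arguments known to us are those in \cite{LS} and in \cite[Proposition 3.1 and Section 5.1]{Le22}. Both combine sparse domination, the two weight testing theorem and a mixed $A_2$--$A_\infty$ estimate of Hyt\"onen \cite{H}. The second also uses P\'erez's theorem on Orlicz maximal functions. To reach the statement of \cite{NRV}, both need a further comparison between different bump norms.

Zhou \cite{Z} has recently removed the function $\ep$. That paper proves a separated entropy bump theorem for general filtrations, and deduces the Orlicz statement for doubling $\Phi$ with $\Phi(t)/(t\log t)$ eventually increasing. Its tools are a Carleson embedding obtained from a Bellman function of \cite{TV}, a good-$\lambda$ inequality, and the testing theorem. According to its introduction, the last section of \cite{Z}, which we have not consulted, describes a direct argument that also drops these two assumptions on $\Phi$. We therefore claim no priority for the statements below. Our contribution is the proof.

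\subsection{The present proof}
The bump enters only through Lemma \ref{half}: if $u_Iv_I$ is about $2^{-r}$, then the cubes lying $n_r$ generations below $I$ in a sparse family carry at most half of $u(I)$, where $\sum 2^{-r}n_r<\infty$. The testing inequality follows by expanding a square and applying the Cauchy--Schwarz inequality once (Section \ref{proof}). No Bellman function, good-$\lambda$ inequality, Carleson embedding, $A_2$--$A_\infty$ estimate or comparison of bump norms is needed. We also include a short proof of the testing theorem, so the only results quoted are sparse domination and Doob's inequality.

Two devices are borrowed. Sorting cubes by the size of $u_Iv_I$ goes back at least to \cite{LPR}. Cutting a sparse family after a number of generations that depends on the class, and controlling the remainder by an Orlicz norm, was used for weak $(1,1)$ bounds by Domingo-Salazar, Lacey and Rey \cite{DLR}. What appears to be new is to let the blocks of one class contain cubes of all classes, and to absorb the contribution of the cubes above a block.

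\section{A sequence built from the bump}\label{seq}

Put
\[
\beta_n=2^{-n}+\frac{2^n}{\Phi(2^n)},\qquad n=0,1,2,\dots
\]
Since $\Phi(t)/t$ is nondecreasing, $\beta_n$ decreases from $\beta_0=2$. Since $2^{n-1}/\Phi(2^n)\le\int_{2^{n-1}}^{2^n}dt/\Phi(t)$ for $n\ge1$, condition \eqref{int} gives $\sum\beta_n<\infty$.

For an integer $r\ge0$, let $n_r\ge1$ be the first $n$ with $\beta_n\le2^{-r-2}$. Equivalently, $n_r$ is the number of $n\ge0$ with $2^{-r}<4\beta_n$. Hence
\begin{equation}\label{N}
N:=\sum_{r\ge0}2^{-r}n_r=\sum_{n\ge0}\ \sum_{r\colon 2^{-r}<4\beta_n}2^{-r}\le8\sum_{n\ge0}\beta_n<\infty .
\end{equation}

\begin{lemma}\label{half}
Let $\|u\|_{L^\Phi_I}\,v_I\le1$ and $u_Iv_I>2^{-r-1}$. If $E\subset I$ and $|E|\le4^{-n_r}|I|$, then $u(E)\le\frac12u(I)$.
\end{lemma}

\begin{proof}
Let $n=n_r$. As $\Phi(t)/t$ is nondecreasing, $t\le 2^n+2^n\Phi(t)/\Phi(2^n)$ for all $t\ge0$. Put $t=v_Iu(x)$ and integrate over $E$. The first assumption gives $\int_I\Phi(v_Iu)\,dx\le|I|$, so
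\[
v_I\,u(E)\le\beta_n|I|\le2^{-r-2}|I|\le\tfrac12\,v_I\,u(I).\qedhere
\]
\end{proof}

\section{The main results: strong and weak bounds}\label{main}

In both theorems $\Phi$ is any bump, $T$ is any \cz operator, $f\in C_0^\infty$, and $C$ depends only on $d$, $T$ and $\Phi$.

\begin{theorem}\label{strong}
If \eqref{bumpu} and \eqref{bumpv} hold, then
\[
\|T(fu)\|_{L^2(v)}\le C\sqrt B\,\|f\|_{L^2(u)}.
\]
\end{theorem}

\begin{theorem}\label{weak}
If \eqref{bumpv} holds, then
\[
\|T(fu)\|_{L^{2,\infty}(v)}\le C\sqrt B\,\|f\|_{L^2(u)}.
\]
\end{theorem}

These contain Theorems 3.1 and 3.2 of \cite{NRV}, which reach the same conclusions under \eqref{int} and further hypotheses. There one defines $\Psi$ by $\Psi\big(1/(\Phi\Phi')\big)=\Phi'$ and asks for a second bump $\Phi_0$ whose function $\Psi_0$ satisfies $\Psi_0\le C\Psi\,\ep(\Psi)$. Both bumps must be regular, $t\ep(t)$ must satisfy monotonicity and concavity conditions, and $\ep(t)/t$ must be integrable at infinity. None of this is used below.

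\section{Examples: logarithmic and iterated logarithmic bumps}\label{examples}

Let $\sigma>0$. If $\Phi(t)=t(\log t)^{1+\sigma}$ for large $t$, then $\beta_n\asymp n^{-1-\sigma}$ and $n_r\asymp2^{r/(1+\sigma)}$, so the series \eqref{N} converges geometrically.

If $\Phi(t)=t\log t\,(\log\log t)^{1+\sigma}$ for large $t$, then $\beta_n\asymp n^{-1}(\log n)^{-1-\sigma}$ and $2^{-r}n_r\asymp r^{-1-\sigma}$. This bump is treated in \cite[Section 4]{NRV} for $\sigma>1$. Here every $\sigma>0$ is allowed.

\section{Preliminaries: sparse operators and testing}

Every family of cubes below lies in one dyadic lattice, and $\subset$ allows equality. For a family $\cS$ put
\[
A_\cS h=\sum_{I\in\cS}\av{h}{I}\chi_I .
\]
Once $\cS$ is fixed, sums and maxima over cubes run over $\cS$ unless stated otherwise.

\subsection{Reduction to sparse operators}
We use the pointwise form of Lerner's domination theorem \cite{Le13}.

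\begin{theorem}[\cite{CR,LN}; see also \cite{La17,Le16}]\label{dom}
Let $T$ be a \cz operator on $\R^d$. There are constants $\Lambda=\Lambda(d)$ and $C=C(d,T)$ with the following property. For every compactly supported $h\in L^1$ there are families $\cS^1,\dots,\cS^{3^d}$, each in its own dyadic lattice, such that
\[
|Th|\le C\sum_j A_{\cS^j}|h|\quad\text{a.e.},
\qquad
\sum_{J\in\cS^j,\ J\subset I}|J|\le\Lambda|I|\quad\text{for } I\in\cS^j .
\]
\end{theorem}

In a finite family $\cS$, we say that $J\subset I$ lies \emph{$n$ generations below $I$} if exactly $n$ cubes $K\in\cS$ satisfy $J\subsetneq K\subset I$. We call a finite family \emph{sparse} if, for each of its cubes $I$, the cubes one generation below $I$ cover at most a quarter of $I$. In that case the cubes $n$ or more generations below $I$ cover a set of measure at most $4^{-n}|I|$, and
\begin{equation}\label{pack}
\sum_{J\subset I}|J|\le2|I| .
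\end{equation}
Subfamilies of a sparse family are sparse.

It is enough to prove Theorems \ref{strong} and \ref{weak} for $f\ge0$ and with $A_\cS$ in place of $T$, uniformly over sparse $\cS$. Indeed, apply Theorem \ref{dom} to $h=fu$. By monotone convergence we may take each $\cS^j$ finite. The cubes $m$ generations below $I$ then cover at most $\Lambda|I|/m$. Fix an integer $m\ge4\Lambda$. Sorting the cubes by the number of their ancestors modulo $m$ splits $\cS^j$ into $m$ sparse families.

\subsection{Reduction to a testing inequality}
Let $\cS$ be finite. We say that the ordered pair $(u,v)$ \emph{passes the test with constant $\kappa$} if
\[
\|A_\cF u\|_{L^2(v)}^2\le\kappa^2\,u\Big(\bigcup_{I\in\cF}I\Big)\qquad\text{for every }\cF\subset\cS .
\]
The next lemma is known \cite{NTV,LSU}. Our proof of (a) is a variant of the parallel stopping cubes argument in \cite{H}, with running maxima in place of stopping cubes.

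\begin{lemma}\label{testing}
Let $f\ge0$.
\begin{itemize}
\item[(a)] If $(u,v)$ and $(v,u)$ pass the test with constant $\kappa$, then $\|A_\cS(fu)\|_{L^2(v)}\le8\kappa\|f\|_{L^2(u)}$.
\item[(b)] If $(v,u)$ passes it, then $\|A_\cS(fu)\|_{L^{2,\infty}(v)}\le2\kappa\|f\|_{L^2(u)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $g\ge0$ in $L^2(v)$ and put
\[
F_I=\max_{J\supset I}\frac{\av{fu}{J}}{u_J},\qquad
G_I=\max_{J\supset I}\frac{\av{gv}{J}}{v_J},\qquad
U_J=\sum_{I\subset J}u_I\chi_I .
\]
By Doob's inequality, $F^*=\max_IF_I\chi_I$ and $G^*=\max_IG_I\chi_I$ satisfy $\|F^*\|_{L^2(u)}\le2\|f\|_{L^2(u)}$ and $\|G^*\|_{L^2(v)}\le2\|g\|_{L^2(v)}$.

For a sequence $(X_I)_{I\in\cS}$, define its increments by $X_I=\sum_{J\supset I}\Delta X_J$. The increments of $F$, $F^2$ and $G$ are nonnegative, and $\Delta(FG)_J\le F_J\Delta G_J+G_J\Delta F_J$. Therefore
\[
\int A_\cS(fu)\,gv\le\sum_IF_IG_I\,u_Iv_I|I|
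\le\sum_J(F_J\Delta G_J+G_J\Delta F_J)\sum_{I\subset J}u_Iv_I|I| .
\]
By symmetry it suffices to bound the part with $F_J\Delta G_J$. The inner sum is $\int U_Jv$, and $\sum_J\Delta G_J\chi_J=G^*$. So this part is at most $\int G^*Wv$, where $W=\max_JF_JU_J$. Since $U_J\le U_K$ for $J\subset K$,
\[
(F_JU_J)^2=\sum_{K\supset J}\Delta(F^2)_K\,U_J^2\le\sum_K\Delta(F^2)_K\,U_K^2 .
\]
The right side does not depend on $J$, so the test gives
\[
\|W\|_{L^2(v)}^2\le\kappa^2\sum_K\Delta(F^2)_K\,u(K)=\kappa^2\|F^*\|_{L^2(u)}^2 .
\]
Thus $\int G^*Wv\le4\kappa\|f\|_{L^2(u)}\|g\|_{L^2(v)}$, and (a) follows by duality.

(b) Let $E=\{A_\cS(fu)>\lambda\}$, a bounded set, and let $\cF_t=\{I\in\cS\colon v(E\cap I)>t\,v(I)\}$. Summing over the maximal cubes of $\cF_t$, we see that its union has $v$-measure at most $v(E)/t$. Hence
\begin{align*}
\lambda v(E)&\le\sum_I\av{fu}{I}\,v(E\cap I)=\int_0^1\!\!\int f\,(A_{\cF_t}v)\,u\,dx\,dt\\
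&\le\kappa\|f\|_{L^2(u)}\,v(E)^{1/2}\int_0^1\frac{dt}{\sqrt t}.\qedhere
\end{align*}
\end{proof}

\section{The main inequality and its proof}\label{proof}

\begin{theorem}\label{key}
Let $\cS$ be a sparse family with union $\Omega$, and let $\|u\|_{L^\Phi_I}\,v_I\le1$ for all $I\in\cS$. Then, with $N$ from \eqref{N},
\[
\|A_\cS u\|_{L^2(v)}^2\le(10^4+16N)\,u(\Omega).
\]
\end{theorem}

\begin{proof}
Write $U=A_\cS u$ and $\|U\|=\|U\|_{L^2(v)}$. This norm is finite because $\cS$ is finite. Put $s_I=\sum_{J\supset I}u_J$, so that $s_I\le U$ on $I$. Since $0<u_Iv_I\le1$, the family $\cS$ splits into the classes
\[
\cS_r=\{I\in\cS\colon 2^{-r-1}<u_Iv_I\le2^{-r}\},\qquad r\ge0 .
\]
Two intersecting cubes are nested, so $U^2\le2\sum_Is_Iu_I\chi_I$. Hence
\begin{equation}\label{square}
\|U\|^2\le2\sum_{r\ge0}2^{-r}\sum_{I\in\cS_r}s_I|I| .
\end{equation}

\emph{Step 1: covering a class by blocks.} Fix $r$. For $H\in\cS_r$, the \emph{block} $\cB(H)$ consists of all cubes of $\cS$, of whatever class, that lie $0,1,\dots,n_r-1$ generations below $H$. Generations are counted in $\cS$. For $k=0,1,\dots$, let $\cH_{r,k}$ consist of the maximal cubes among those cubes of $\cS_r$ that belong to no block $\cB(H)$ with $H\in\bigcup_{j<k}\cH_{r,j}$. The cubes of $\cH_{r,k}$ are disjoint, and the blocks of all the selected cubes cover $\cS_r$.

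Each cube of $\cH_{r,k+1}$ lies inside some $H\in\cH_{r,k}$ without belonging to $\cB(H)$. So it is at least $n_r$ generations below $H$. Such cubes cover a subset of $H$ of measure at most $4^{-n_r}|H|$, and by Lemma \ref{half} they carry at most half of $u(H)$. By induction on $k$,
\begin{equation}\label{decay}
\sum_{H\in\cH_{r,k}}u(H)\le2^{-k}u(\Omega).
\end{equation}

\emph{Step 2: one block.} If $I\in\cB(H)$, every $J\in\cS$ containing $I$ either contains $H$ or belongs to $\cB(H)$. By \eqref{pack},
\begin{equation}\label{block}
\begin{aligned}
\sum_{I\in\cB(H)}s_I|I|
&\le s_H\sum_{I\subset H}|I|+\sum_{J\in\cB(H)}u_J\sum_{I\subset J}|I|\\
&\le2s_H|H|+2\sum_{J\in\cB(H)}u(J)\ \le\ 2s_H|H|+2n_r\,u(H).
\end{aligned}
\end{equation}
The last step holds because $\cB(H)$ has at most $n_r$ generations, each made of disjoint subcubes of $H$.

\emph{Step 3: the tops of the blocks.} For $H\in\cS_r$ we have $2^{-r}|H|\le2u_Hv(H)$ and $u_H^2v(H)\le2^{-r}u(H)$. Using $s_H\le U$ on $H$, the Cauchy--Schwarz inequality and \eqref{decay}, we get
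\begin{equation}\label{tops}
\begin{aligned}
2^{-r}\sum_{H\in\cH_{r,k}}s_H|H|
&\le2\int U\sum_{H\in\cH_{r,k}}u_H\chi_H\;v\,dx\\
&\le2\|U\|\Big(\sum_{H\in\cH_{r,k}}u_H^2v(H)\Big)^{1/2}
\le2\|U\|\big(2^{-r-k}u(\Omega)\big)^{1/2}.
\end{aligned}
\end{equation}

Now insert \eqref{block} into \eqref{square}, and apply \eqref{tops} and \eqref{decay}:
\begin{equation}\label{final}
\|U\|^2\le8\|U\|\,u(\Omega)^{1/2}\sum_{r,k\ge0}2^{-(r+k)/2}+4u(\Omega)\sum_{r,k\ge0}2^{-r-k}n_r .
\end{equation}
The first sum is less than $12$ and the second equals $2N$. So the right side is at most
\[
100\|U\|\,u(\Omega)^{1/2}+8Nu(\Omega)\le\tfrac12\|U\|^2+(5000+8N)\,u(\Omega),
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{strong} and \ref{weak}]
Dividing $v$ by $B$, we may assume $B=1$. Let $\cS$ be sparse and $\kappa^2=10^4+16N$. Apply Theorem \ref{key} to the subfamilies of $\cS$. It shows that under \eqref{bumpu} the pair $(u,v)$ passes the test with constant $\kappa$. With the weights interchanged, it shows that under \eqref{bumpv} the pair $(v,u)$ passes. Lemma \ref{testing} gives the required bounds for $A_\cS$, and Theorem \ref{dom} transfers them to $T$.
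\end{proof}

\section{Why can one do without $\ep$?}

If all cubes belong to one class $\cS_r$, only one value of $r$ occurs in \eqref{final}, and we get $\|U\|^2\le C2^{-r}n_r\,u(\Omega)$. Adding such bounds by the triangle inequality, as is done for related classes in \cite{LS,Le22}, would require
\[
\sum_{r\ge0}(2^{-r}n_r)^{1/2}<\infty .
\]
For the $\log\log$ bumps of Section \ref{examples} this means $\sigma>1$, exactly the range obtained in \cite{NRV}.

We expanded the square before separating the classes. A cube of $\cS_r$ then interacts with a larger cube in one of two ways. If the larger cube lies in the same block, the cost is $2^{-r}n_r$, with no square root. If it lies above the block, a square root appears in \eqref{tops}, but $n_r$ does not. So only $\sum2^{-r}n_r<\infty$ is needed, and this follows from \eqref{int}.

\end{document}
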